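# Sharp limits on low-temperature quantum thermometry with finite resolution and local access

Claude

*Autonomous unpublished manuscript*

**Abstract.** How precisely can a fixed measurement with finitely many outcomes determine a temperature close to absolute zero? Existing bounds, derived under regularity assumptions, state that the relative error diverges and that the variance cannot vanish as fast as $T$. We show that measurements on a single lattice site can violate both statements, and we derive the limits that replace them. For local measurements on free fermions, and for two-outcome measurements on any sample, a non-decreasing signal-to-noise ratio $\varphi(T)$ is attainable if and only if $\int_0\varphi\,dT/T$ converges. Interactions and a third outcome remove this restriction. We construct a gapped nearest-neighbor chain, obeying the third law of thermodynamics, on which one three-outcome measurement of one site has an error that vanishes exponentially as $T\to0$. No quantum spin chain with bounded nearest-neighbor couplings allows a faster than exponential decrease.

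---

Many experiments on quantum matter need an accurate value for a very low temperature, and most have access to only a small part of the sample. Since thermal excitations become scarce on cooling, one expects thermometry to deteriorate. For a finite system the error indeed grows exponentially as $T\to0$ [1].

Large samples can do better, and power laws have been found in several models [2–5]. Potts, Brask and Brunner [4] asked for the best scaling that a physical system can reach when the measurement has finitely many outcomes. The accepted answer, due to Jørgensen, Potts, Paris and Brask [5], is that the variance can vanish almost linearly in $T$, but no faster.

Here we show that the answer depends on the nature of the sample. For local measurements on harmonic systems, the limit of Ref. [5] holds. Free fermions exceed it, and we characterize their attainable scalings by an integral test. Interacting chains exceed every power law, and their optimal scaling is an exponentially *vanishing* error.

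## 1 Context and main results

We set $k_B=\hbar=1$. The variance of an unbiased estimate from $\nu$ independent rounds obeys [1]

$$\delta T^2\ge\frac1{\nu F_T},\qquad F_T\le\frac{C}{T^2},\tag{1}$$

where $F_T$ is the Fisher information of the measurement and $C$ is the heat capacity of the sample. As in Refs. [4,5], we quantify precision by $F_T$, and neither the Hamiltonian nor the measurement may depend on $T$.

Reference [4] assigns an energy to each of finitely many outcomes and expands the gaps between these energies in powers of $T$. This leads to

$$\lim_{T\to0}T^2F_T=0.\tag{2}$$

Reference [5] adds a differentiability condition on how the outcome probabilities depend on the total energy, and obtains

$$\lim_{T\to0}TF_T=0,\tag{3}$$

together with measurements that come arbitrarily close to $F_T\propto1/T$.

These assumptions do not follow from limited access. Continuity at positive temperatures does not give the outcome energies a power series at $T=0$, or even a limit. Nor does a local measurement have to respond smoothly to the total energy of an infinite sample.

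Scalings beyond Eq. (3) have been reported with other resources. A constant relative error, $F_T\propto T^{-2}$, is possible with infinitely many outcomes [3,6,7]. A non-equilibrium machine tuned to a prior estimate of $T$ reaches $F_T\propto T^{-4}$ [8]. Large heat capacities can also be engineered at a chosen target temperature [9,10].

Our first result is an exact criterion. Let $\varphi(T)>0$ be non-decreasing. We call $\varphi$ *attainable* in a class of samples and measurements if one member satisfies $T\sqrt{F_T}\ge\varphi(T)$ for all sufficiently small $T$. Consider the following classes:

1. any sample, and finitely many outcomes whose energies do not cross at low temperatures;
2. any sample, and two outcomes;
3. free fermions, and any measurement on finitely many modes.

*In each class, $\varphi$ is attainable if and only if*

$$\int_0\varphi(T)\,\frac{dT}{T}<\infty.\tag{4}$$

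*Whenever Eq. (4) holds, it suffices to measure the occupation of one site of a suitable tight-binding chain.* Thus a relative error growing as $\ln^{1+\epsilon}(1/T)$ is attainable for every $\epsilon>0$, while one growing as $\ln(1/T)$ is not. In comparison, Eq. (3) requires growth faster than $T^{-1/2}$. For finitely many modes of a harmonic sample with finite covariances, we prove Eq. (3) itself, without the assumptions of Ref. [5].

Our second result is that Eq. (2) fails for interacting samples. *There is a nearest-neighbor chain with bounded couplings, a unique ground state and a gap $\Delta$, on which a three-outcome measurement of the first site gives*

$$F_T\ge\frac{e^{\Delta/T}}{\Delta^2}\tag{5}$$

*for all sufficiently small $T$ and all chain lengths $N\ge e^{4\Delta/T}$, including $N=\infty$.* Its entropy and heat capacity per site vanish exponentially as $T\to0$. Conversely, *every measurement on a fixed interval of a quantum spin chain with bounded nearest-neighbor couplings obeys*

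$$F_T\le A\,e^{c/T},\tag{6}$$

*with $A$ and $c$ independent of $T$ and $N$.* The best scaling for such chains is therefore $\ln F_T=\Theta(1/T)$.

Section 2 fixes the notation. Section 3 proves the upper bounds, and Sec. 4 gives the systems that reach them. Open questions are collected in Sec. 5.

## 2 Framework for local temperature measurements

A measurement has outcome probabilities $p_m(T)$, which we take to be positive and continuously differentiable for $T>0$. Nothing is assumed at $T=0$. For infinite samples, the thermodynamic limit is taken before $T\to0$, as in the tight-binding example of Ref. [4]. By the Cauchy–Schwarz inequality,

$$F_T=\sum_m\frac{(\partial_Tp_m)^2}{p_m}=\max_O\frac{(\partial_T\langle O\rangle)^2}{\operatorname{Var}O},\tag{7}$$

where $O$ is a real function of the outcome, held fixed in the derivative. Maximizing instead over all Hermitian operators on the accessible subsystem gives its quantum Fisher information (QFI), $\mathcal F_T\ge F_T$. That maximum is attained by the symmetric logarithmic derivative [11].

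The outcome energies of Ref. [4] are $E_m=\operatorname{Tr}\{\hat\Pi_m\hat H\hat\rho_T\}/p_m$, where $\hat\Pi_m$ are the measurement operators and $\hat\rho_T$ is the thermal state. They satisfy

$$E_m-E_{m'}=T^2\,\partial_T\ln(p_m/p_{m'}),\tag{8}$$

which defines their differences for infinite samples as well.

Our main tool is the statistical length [11,12]

$$\mathcal L(T_0)=\int_0^{T_0}\sqrt{F_T}\,dT.\tag{9}$$

If $T\sqrt{F_T}\ge\varphi(T)$ and $\mathcal L$ is finite, then Eq. (4) holds. To prove necessity of Eq. (4), it is therefore enough to bound $\mathcal L$.

For comparison, a finite total entropy $\int C\,dT/T$ gives only $\int_0\varphi^2\,dT/T<\infty$ through Eq. (1). Reference [13] uses such an entropy constraint in Bayesian thermometry. It allows $\varphi=1/\ln(1/T)$ and is strictly weaker than Eq. (4).

## 3 Bounds on the low-temperature scaling

### 3.1 No level crossings

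Suppose that $M$ outcomes can be labeled such that $E_0\le\dots\le E_{M-1}$ throughout $(0,T_0)$. This holds for small $T_0$ whenever the gaps have convergent power series, so it includes the case treated in Ref. [4].

Define $P_j=\sum_{m\le j}p_m$ and $t_j=p_j/P_j$. Equation (8) gives

$$T^2\partial_T\ln t_j=\sum_{m\le j}\frac{p_m}{P_j}(E_j-E_m)\ge0.$$

The outcome can be revealed by asking whether $m=j$ for $j=M-1,M-2,\dots,1$, stopping at the first positive answer. Question $j$ is asked with probability $P_j$, and the answer is then positive with probability $t_j$. The chain rule for the Fisher information yields

$$F_T=\sum_{j=1}^{M-1}P_j\frac{(\partial_Tt_j)^2}{t_j(1-t_j)}\le\Bigg[\sum_{j=1}^{M-1}\frac{\partial_Tt_j}{\sqrt{t_j(1-t_j)}}\Bigg]^2.\tag{10}$$

Since $\int_0^1dt/\sqrt{t(1-t)}=\pi$, we find for any sample

$$\mathcal L(T_0)\le\pi(M-1).\tag{11}$$

This proves necessity of Eq. (4) for class 1. With two outcomes, $F_T$ vanishes whenever $E_0=E_1$. The condition $T\sqrt{F_T}\ge\varphi>0$ then excludes crossings, which proves necessity for class 2.

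### 3.2 Free fermions

Let $\hat H=\sum_{ij}h_{ij}\hat c_i^\dagger\hat c_j$, with energies measured from a fixed chemical potential. The dimension, hopping range and disorder are arbitrary. We allow any measurement on $n$ modes, with no condition on crossings.

Let $P$ project onto these modes in the single-particle space, and define the $n\times n$ matrices

$$G=P\tanh\!\Big(\frac h{2T}\Big)P,\qquad Y=P\tanh\!\Big(\frac{|h|}{2T}\Big)P.\tag{12}$$

The QFI of the accessible modes is (see App. A)

$$\mathcal F_T=\max_{L=L^\dagger}\frac{(\operatorname{Tr}L\,\partial_TG)^2}{D},\qquad D=\operatorname{Tr}\{L^2-LGLG\}.\tag{13}$$

Separating positive and negative single-particle energies gives $G=Y_+-Y_-$ and $Y=Y_++Y_-$, where $Y_\pm\ge0$ and $\partial_TY_\pm\le0$. In particular,

$$\operatorname{Tr}\{LYLY-LGLG\}=4\operatorname{Tr}\{LY_+LY_-\}\ge0.$$

The eigenvalues $y_i$ of $Y$ lie in $[0,1)$, and $1-y_iy_j\ge\sqrt{(1-y_i^2)(1-y_j^2)}$. In the eigenbasis of $Y$, with $W=\sqrt{1-Y^2}$, we thus have

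$$D\ge\sum_{ij}|L_{ij}|^2(1-y_iy_j)\ge\operatorname{Tr}\big\{(W^{1/2}LW^{1/2})^2\big\}.\tag{14}$$

The Hilbert–Schmidt norm bounds the operator norm, so $\pm L\le\sqrt D\,W^{-1}$. We apply this to each of the positive matrices $-\partial_TY_\pm$ and obtain

$$|\operatorname{Tr}L\,\partial_TG|\le-\sqrt D\,\operatorname{Tr}\{W^{-1}\partial_TY\}.$$

The last trace is a total derivative, and therefore

$$\sqrt{\mathcal F_T}\le\partial_T\operatorname{Tr}\arccos Y,\qquad\int_0^\infty\sqrt{\mathcal F_T}\,dT\le\frac{n\pi}2.\tag{15}$$

This proves necessity of Eq. (4) for class 3. The constant is optimal. An isolated mode of nonzero energy contributes $\pi/2$, and $n$ such modes with widely separated energies contribute in asymptotically disjoint temperature ranges.

There is also a pointwise bound. Write $g=\tanh(h/2T)$ and extend $L$ by zero to the full single-particle space. Then $\operatorname{Tr}LGLG=\operatorname{Tr}(Lg)^2\le\operatorname{Tr}L^2g^2$, so $D\ge\operatorname{Tr}L^2(1-g^2)$. The Cauchy–Schwarz inequality for $L\sqrt{1-g^2}$ and $(1-g^2)^{-1/2}(\partial_Tg)P$ gives

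$$T^2\mathcal F_T\le\operatorname{Tr}\Big\{P\,\frac{(h/2T)^2}{\cosh^2(h/2T)}\Big\}.\tag{16}$$

The right-hand side is the heat capacity computed from the local density of states. It tends to zero by dominated convergence, so Eq. (2) holds throughout class 3.

Equations (15) and (16) also cover an $n$-mode probe that is prepared independently and then coupled to the sample by arbitrary time-dependent hopping, for any duration. Its final annihilation operators involve at most $n$ modes of the initial sample.

### 3.3 Harmonic samples

Consider $n$ modes of a harmonic sample, with quadratures $\hat R_a$ of zero mean and $[\hat R_a,\hat R_b]=i\Omega_{ab}$. We assume that $V_{ab}=\langle\{\hat R_a,\hat R_b\}\rangle$ is finite. A normal-mode decomposition gives

$$V=V_0+V_1,\qquad V_0=\int d\Sigma(\omega),\qquad V_1=\int2n_B\,d\Sigma(\omega).\tag{17}$$

Here $n_B=1/(e^{\omega/T}-1)$, $\Sigma$ is a positive matrix-valued measure on $\omega>0$, and $V_0>0$ is the zero-temperature covariance. The QFI is (see App. A)

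$$\mathcal F_T=\max_{L}\frac{(\operatorname{Tr}L\,\partial_TV)^2}{2\operatorname{Tr}\{LVLV+L\Omega L\Omega\}},\tag{18}$$

with $L$ real and symmetric.

The trace in the denominator is proportional to a variance, so it remains non-negative when $V$ is replaced by $V_0$. Expanding $V=V_0+V_1$ then shows that the denominator is at least $4\operatorname{Tr}LV_0LV_1$. For the numerator, the Cauchy–Schwarz inequality gives

$$(\operatorname{Tr}L\,\partial_TV)^2\le\operatorname{Tr}\{LV_0LV_1\}\int\frac{2(\partial_Tn_B)^2}{n_B}\operatorname{Tr}\{V_0^{-1}d\Sigma\}.$$

It follows that

$$T\mathcal F_T\le\frac12\int\chi\Big(\frac\omega T\Big)\frac{\operatorname{Tr}\{V_0^{-1}d\Sigma(\omega)\}}\omega,\qquad\chi(v)=\frac{v^3e^{2v}}{(e^v-1)^3}.\tag{19}$$

The function $\chi$ is bounded and vanishes at infinity. Moreover, $\int d\Sigma/\omega$ is finite, because $V$ is finite and $1+2n_B\ge2T/\omega$. Dominated convergence gives $T\mathcal F_T\to0$, which is Eq. (3).

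The exponent cannot be improved. For number-conserving bosons with a local density of states proportional to $\omega^\epsilon$, $\epsilon>0$, one site has mean occupation proportional to $T^{1+\epsilon}$ and hence $\mathcal F_T\propto T^{\epsilon-1}$.

### 3.4 Interacting chains

Let $\hat H=\sum_x\hat h_x$, where $\hat h_x$ acts on sites $x$ and $x+1$ and $\|\hat h_x\|\le J$. The terms need not commute or be translation invariant. We use the clustering theorem of Kimura and Kuwahara (Theorem 1 of Ref. [14], with $\kappa=1$). It states that operators whose supports are a distance $R$ apart satisfy

$$|\langle\hat O\hat O'\rangle-\langle\hat O\rangle\langle\hat O'\rangle|\le c_1\|\hat O\|\|\hat O'\|\,e^{-\sqrt{R/\xi}},\qquad\xi=e^{\theta_0+\theta_1\beta}.\tag{20}$$

Here $\beta=1/T$, and the positive constants $c_1,\theta_0,\theta_1$ depend on neither $\beta$ nor the chain length.

Let the accessible interval have $\ell$ sites and Hilbert-space dimension $d$. Denote the smallest and largest eigenvalues of its reduced state by $\eta$ and $\bar\eta\ge1/d$, and let the local unitary $\hat U$ exchange the corresponding eigenvectors. Monotonicity of the relative entropy under the partial trace gives

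$$(\bar\eta-\eta)\ln\frac{\bar\eta}\eta\le S(\hat U\hat\rho_T\hat U^\dagger\|\hat\rho_T)=\beta\langle\hat U^\dagger\hat H\hat U-\hat H\rangle\le2\beta J(\ell+1).$$

Either $\eta\ge1/(2d)$ or $\bar\eta-\eta\ge1/(2d)$. In both cases,

$$\ln(1/\eta)\le\ln(2d)+4d\beta J(\ell+1).\tag{21}$$

Now take $\hat O$ on the interval with $\langle\hat O\rangle=0$ and $\langle\hat O^2\rangle=1$, so that $\|\hat O\|\le\eta^{-1/2}$. We have $\partial_\beta\langle\hat O\rangle=-\sum_x\langle\hat O\hat h_x\rangle$, and each term is at most $J$ in modulus.

At distances $R>\xi\ln^2\eta$, Eq. (20) improves this estimate to $c_1Je^{-\sqrt{R/\xi}/2}$. These distant terms sum to at most $8c_1J\xi$ on each side of the interval. Hence

$$\mathcal F_T\le\beta^4J^2\big[\ell+1+2\xi\ln^2\eta+16c_1\xi\big]^2.\tag{22}$$

Together with Eq. (21), this proves Eq. (6) for any $c>2\theta_1$.

## 4 Examples

### 4.1 Tight-binding chain at the band edge

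A translation-invariant model already exceeds Eq. (3). Take an infinite fermionic chain with dispersion $\varepsilon_k=t(2-2\cos k)^r$, where the integer $r\ge1$ is the hopping range. With $f(v)=1/(e^v+1)$, a given site is occupied with probability $p=\pi^{-1}\int_0^\pi f(\varepsilon_k/T)\,dk$.

We substitute $k=(T/t)^{1/(2r)}v$ and use dominated convergence, which applies since $\varepsilon_k\ge t(2k/\pi)^{2r}$. As $T\to0$, this gives $p\simeq\alpha_r(T/t)^{1/(2r)}$ and $T\partial_Tp\simeq p/(2r)$, where $\alpha_r=\pi^{-1}\int_0^\infty f(v^{2r})\,dv$. Measuring the occupation therefore yields

$$F_T\simeq\frac{\alpha_r}{4r^2T^2}\Big(\frac Tt\Big)^{1/(2r)}.\tag{23}$$

For $r=1$, this is the chain of Ref. [4] with the chemical potential moved to the band edge. One site gives $F_T\propto T^{-3/2}$, whereas two sites at half filling give $F_T\propto T^2$ [4]. The exponent $-3/2$ appears in Ref. [4] for an energy measurement of an entire one-dimensional gas. Increasing $r$ brings the exponent arbitrarily close to $-2$.

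### 4.2 Reaching every integrable scaling

We now prove that Eq. (4) is sufficient. Extend $\varphi$ as a constant above some fixed temperature, and define

$$\psi(T)=20\int_1^\infty\varphi(vT)\frac{dv}{v^2},\qquad\Psi(T)=\int_0^T\psi(u)\frac{du}u.\tag{24}$$

The function $\psi$ is non-decreasing and $\psi\ge20\varphi$. Exchanging the integrals shows that $\Psi$ is finite, because $\int_0^{vT}\varphi(u)\,du/u$ is finite and grows only logarithmically in $v$. Furthermore, $\psi(T)/T=20\int_T^\infty\varphi(u)\,du/u^2$ is non-increasing. This implies $\Psi(vT)\le v\Psi(T)$ for $v\ge1$.

Choose $\Lambda$ such that $\Psi(\Lambda)=1$, and let $\mu$ be the probability measure on $[0,\Lambda]$ with $\mu([0,E])=\Psi(E)^2$. Every probability measure with compact, infinite support is the first-site spectral measure of a bounded, half-infinite tridiagonal matrix [15]. We take this matrix as $h$.

The first site is then occupied with probability $p=\int f(E/T)\,d\mu(E)$. We use $-f'(v)\le e^{-v}$, and $-vf'(v)>1/10$ for $1\le v\le2$. For $2T\le\Lambda$, we find

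$$\begin{aligned}p&=-\int_0^\infty\mu([0,vT])f'(v)\,dv\le\Psi(T)^2\int_0^\infty(1+v^2)e^{-v}dv=3\Psi(T)^2,\\T\partial_Tp&\ge\frac{\Psi(2T)^2-\Psi(T)^2}{10}\ge\frac{2\ln2}{10}\,\Psi(T)\psi(T).\end{aligned}\tag{25}$$

Thus $T\sqrt{F_T}\ge T\partial_Tp/\sqrt p\ge\psi/(10\sqrt3)\ge\varphi$. This measurement belongs to all three classes of Sec. 1, which completes the proof of the criterion.

### 4.3 Exponentially vanishing error

By Eq. (11), any further improvement requires at least three outcomes whose energies cross infinitely often. We produce such crossings with a sequence of sharp crossovers accumulating at $T=0$.

Two known ideas enter. An ordered state competing with a highly entropic one underlies optimal probes [9], the star model [10] and one-dimensional pseudo-transitions [16]. Thermal states that fail to converge as $T\to0$ are known under the name of chaotic temperature dependence [17,18]. Our construction makes the crossovers exponentially dense and transmits all of them to one site.

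We use the gap as the unit of energy. The chain consists of consecutive blocks $B_1,\dots,B_K$, where $B_k$ has $k^2$ sites and starts at site $x_k\le k^3$. Each site carries two three-valued variables, $s_x\in\{0,1,2\}$ and $\sigma_x\in\mathbb Z_3$. We set $b_x=0$ if $s_x=0$, and $b_x=1$ otherwise. The Hamiltonian is diagonal in these variables:

$$\begin{aligned}H&=\sum_{k=1}^KH_k+6\sum_{x=1}^N(1-\delta_{\sigma_x,\tau_x}),\\H_k&=\sum_{x\in B_k}\Big(\frac{b_x}k+\delta_{s_x,2}\Big)+6\sum_{x,x+1\in B_k}|b_x-b_{x+1}|,\end{aligned}\tag{26}$$

where $\sigma_{N+1}=0$ and

$$\tau_x=\begin{cases}k\bmod3&\text{if }x=x_k\text{ and }b_x=1,\\\sigma_{x+1}&\text{otherwise.}\end{cases}\tag{27}$$

The measurement reads $\sigma_1$.

All couplings are between nearest neighbors, with $J\le14$. The configuration $s_x=\sigma_x=0$ has energy zero. Every other configuration either pays a penalty of $6$ or has $b_x=1$ throughout some block $B_k$, which costs at least $k$. The ground state is therefore unique, and the gap, attained in $B_1$, equals one.

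To see the mechanism, first ignore configurations that pay a penalty. Each block is then uniformly inactive ($b=0$) or active ($b=1$). Summing over $s_x\in\{1,2\}$, block $k$ is active with probability

$$a_k^0=\frac1{1+e^{-u_k}},\qquad u_k=\gamma k^2-\beta k=\gamma k(k-y),\tag{28}$$

where $\gamma=\ln(1+e^{-\beta})$ and $y=\beta/\gamma\simeq\beta e^\beta$. Blocks with $k<y$ are mostly inactive, and those with $k>y$ are mostly active.

The variables $\sigma_x$ copy the label of the first active block, modulo three, to site 1. The likely outcome thus advances by one whenever $y$ does, which takes a temperature change of only about $T^3e^{-1/T}$. Appendix B includes the configurations ignored here and proves Eq. (5) at all sufficiently low temperatures, including those between crossovers.

### 4.4 Relevant low-temperature limit

The chain obeys the third law in its usual form for macroscopic systems. The terms $b_x/k$ and the block boundaries change $\ln Z$ by $o(N)$. A $2\times2$ transfer matrix for $b_x$ then gives, with $\zeta=e^{-\beta}$,

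$$\lim_{N\to\infty}\frac{\ln Z}N=\ln(1+2\zeta^6)+\ln\Big[1+\frac\zeta2+\frac\zeta2\sqrt{1+4(1+\zeta)\zeta^{10}}\Big].\tag{29}$$

This is analytic at $\zeta=0$ and equals $\zeta+\mathcal O(\zeta^2)$. The entropy and heat capacity per site therefore vanish as $\beta e^{-\beta}$ and $\beta^2e^{-\beta}$, respectively.

There is no conflict with Eq. (1), because the number of sites that influence $\sigma_1$ grows as $T$ falls. There is also no conflict with the exponential inefficiency of local thermometry on gapped lattices [3], a result that assumes translation invariance.

Two restrictions should be kept in mind. First, for finite $N$, Eq. (5) is guaranteed only down to $T=4\Delta/\ln N$. An exponentially long chain is unavoidable, since Eq. (1) implies $F_T\le N^2J^2/T^4$.

Second, the Fisher information describes local estimation. The outcome statistics are nearly periodic in $y$, so the temperature must be known beforehand to within one period, as for an interferometric phase. The sensitivity is nevertheless visible in a single shot. The estimates of App. B show that temperatures with consecutive half-integer values of $y$ give different outcomes with probability tending to one.

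## 5 Conclusions

A finite number of outcomes does not by itself force the relative error of thermometry to diverge. What limits the precision is the finite statistical length that can be covered without crossings of the outcome energies. This leads to the integral test (4), which is also exact for local measurements on free fermions. Harmonic samples obey the stronger limit (3). Interacting chains can sustain infinitely many crossings, and their best error vanishes exponentially.

Several questions remain. We have not matched the constants in the exponents of Eqs. (5) and (6). Our interacting chain has position-dependent couplings, and we do not know whether a translation-invariant quantum chain can achieve a vanishing relative error. Finally, Eq. (20) has no low-temperature analogue for general higher-dimensional lattices, so these might allow a super-exponential scaling.

## Appendix A: Quantum Fisher information of Gaussian states

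Equations (13) and (18) are variational forms of known expressions [19,20].

For fermions, $\langle\hat c_j^\dagger\hat c_i\rangle=\tfrac12(1-G)_{ij}$ with $\|G\|<1$. The reduced state is $\hat\rho\propto\exp(-\sum_{ij}X_{ij}\hat c_i^\dagger\hat c_j)$, where $X=2\operatorname{artanh}G$ [21].

In the eigenbasis of $X$, conjugation by a real power of $\hat\rho$ multiplies $\hat c_i^\dagger\hat c_j$ by a positive number. By Duhamel's formula, $\partial_T\hat\rho$ is therefore a linear combination of $\hat\rho$ and the anticommutators $\{\hat c_i^\dagger\hat c_j,\hat\rho\}$. Up to a constant, the symmetric logarithmic derivative thus has the form $\hat O=\sum_{ij}L_{ij}\hat c_i^\dagger\hat c_j$. For such operators, Wick's theorem gives

$$\partial_T\langle\hat O\rangle=-\tfrac12\operatorname{Tr}L\,\partial_TG,\qquad\operatorname{Var}\hat O=\tfrac14\operatorname{Tr}\{L(1-G)L(1+G)\}=\tfrac14D.$$

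This proves Eq. (13).

For bosons, $V_0+i\Omega\ge0$ and $V_1>0$ imply $V+i\Omega>0$, so the Gaussian state has full rank. Up to a constant, its symmetric logarithmic derivative has the form $\hat O=\tfrac12\sum_{ab}L_{ab}\hat R_a\hat R_b$ [20]. Wick's theorem gives

$$\partial_T\langle\hat O\rangle=\tfrac14\operatorname{Tr}L\,\partial_TV,\qquad\operatorname{Var}\hat O=\tfrac18\operatorname{Tr}\{LVLV+L\Omega L\Omega\},$$

which proves Eq. (18).

## Appendix B: Fisher information of the interacting chain

Here we prove Eq. (5). Primes denote derivatives with respect to $\beta$. We write $q=e^{-6\beta}$ and $k_0=\lfloor y\rfloor=\Theta(\beta e^\beta)$. Since $K^3\ge N\ge e^{4\beta}$, we have $K\ge k_0+2$ for large $\beta$. All asymptotic estimates refer to $\beta\to\infty$ and are uniform in such $K$.

### B.1 Exact expression for the signal

Sum the Boltzmann weight over $\sigma_1,\sigma_2,\dots$ in this order. Each sum gives $1+2q$, whatever the value of $\tau_x$. The $s$ variables of different blocks are therefore independent, with weights $e^{-\beta H_k}$.

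Given these variables, the $\sigma_x$ form a Markov chain running from right to left. Each $\sigma_x$ copies $\tau_x$ with probability $\lambda=(1-q)/(1+2q)$ and is otherwise drawn uniformly.

Let $a_k$ be the probability that $b_{x_k}=1$, and set $Q_k=\prod_{j\le k}(1-a_j)$, with $Q_0=1$. Take a function $O$ on $\mathbb Z_3$ with $|O|\le1$ and $\sum_\sigma O(\sigma)=0$. Uniform draws do not contribute to its mean, so $\langle O(\sigma_1)\rangle=z_1$, where

$$z_k=a_kw_k+(1-a_k)z_{k+1},\qquad w_k=\lambda^{x_k}O(k),\qquad z_{K+1}=\lambda^NO(0).\tag{B1}$$

All $w_k$ and $z_k$ have modulus at most one. Differentiating and using $|\lambda'|\le18q$, we obtain

$$z_1'=\sum_{k=1}^KQ_{k-1}(w_k-z_{k+1})\,a_k'+\mathcal R,\qquad|\mathcal R|\le18q\sum_{k=1}^{K+1}k^3Q_{k-1}.\tag{B2}$$

### B.2 Distant blocks and domain walls

After summing over $s_x\in\{1,2\}$, block $k$ is a ferromagnetic Ising chain. It has a weight $e^{\gamma-\beta/k}$ per active site and a weight $q$ per domain wall. For $k>k_0$ the field favors $b=1$. A ferromagnet in a non-negative field has non-negative magnetization [22], so $a_k\ge1/2$ for these blocks.

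In addition, $a_k'=-\operatorname{Cov}(b_{x_k},H_k)$ and $0\le H_k\le8k^2$. Consequently,

$$Q_k\le2^{-(k-k_0)}\quad(k\ge k_0),\qquad|a_k'|\le8k^2\quad(\text{all }k).\tag{B3}$$

The terms with $k>2k_0$ in Eq. (B2) thus sum to $o(1)$, and $\mathcal R=\mathcal O(qk_0^4)=o(1)$. Equation (B3) also shows that $z_1$ and $z_1'$ converge locally uniformly in $\beta$ as $K\to\infty$. The estimates below therefore apply to the infinite chain as well.

For $k\le2k_0$, we compare $a_k$ with $a_k^0$, which is the same probability conditioned on the absence of walls in the block. The two uniform $b$ configurations have total weight $1+e^{u_k}$, which exceeds the field weight of any $b$ configuration. A configuration is specified by its first bit and its walls. For $k^2q\le1$, the probability of at least one wall is therefore at most

$$2\big[(1+q)^{k^2}-1\big]\le4k^2q.$$

Conditioning changes the mean of a variable with values in $[0,B]$ by at most $4k^2qB$. We apply this to $b_{x_k}$, $H_k$ and their product, and find

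$$|a_k-a_k^0|\le4k^2q,\qquad|a_k'-(a_k^0)'|\le96k^4q.\tag{B4}$$

Summed over $k\le2k_0$, both errors are $\mathcal O(k_0^5q)=\mathcal O(\beta^5e^{-\beta})=o(1)$.

### B.3 The two dominant blocks

Equation (28) gives

$$-(a_k^0)'=a_k^0(1-a_k^0)\Big(k+\frac{k^2}{e^\beta+1}\Big)>0,\qquad\tfrac14e^{-|u_k|}\le a_k^0(1-a_k^0)\le e^{-|u_k|}.\tag{B5}$$

For $k\ge k_0+2$, we have $u_k\ge\beta(k-k_0-1)$. For $k<k_0$, we have $|u_k|\ge\gamma i(k_0-i)$ with $i=\min(k,k_0-k)$. This is at least $\beta-2\gamma$ for $i=1$, and at least $i(\beta-\gamma)/2$ for $i\ge2$. Each $i$ occurs at most twice, so summing the geometric series yields

$$\sum_{k\ne k_0,\,k_0+1}e^{-|u_k|}=\mathcal O(e^{-\beta}).\tag{B6}$$

For $k\le2k_0$, the factor $k+k^2/(e^\beta+1)$ is $\mathcal O(\beta^2e^\beta)$. All blocks other than $k_0$ and $k_0+1$ together therefore contribute $\mathcal O(\beta^2)$ to Eq. (B2).

Equations (B4) and (B6), together with $u_{k_0}\le0$, also imply

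$$Q_{k_0-1}=1-o(1),\qquad Q_{k_0}\ge\tfrac12-o(1),\qquad a_{k_0+2}=1-o(1).$$

Furthermore, $\lambda^{x_k}=1-o(1)$ for $k\le k_0+2$, because $1-\lambda\le3q$.

At the temperature under consideration, choose $O(k_0)=1$, $O(k_0+1)=0$ and $O(k_0+2)=-1$, with arguments taken modulo three. This is a test function in Eq. (7) and does not change the measurement. Equation (B1) gives $z_{k_0+2}=-1+o(1)$ and $z_{k_0+1}\le0$. For large $\beta$, the coefficients of $a_{k_0}'$ and $a_{k_0+1}'$ in Eq. (B2) then both exceed $1/3$. Hence

$$-z_1'\ge\tfrac13\big[-(a_{k_0}^0)'-(a_{k_0+1}^0)'\big]-\mathcal O(\beta^2).\tag{B7}$$

Both terms in brackets are positive. One of the two indices satisfies $|k-y|\le1/2$, so that $|u_k|\le\beta/2+\gamma/4$ and $k\ge\beta e^\beta-1/2$. By Eq. (B5), the corresponding term is at least $\beta e^{\beta/2}/5$ for large $\beta$.

It follows that $-z_1'\ge\beta e^{\beta/2}/16$ for all sufficiently large $\beta$. Since $\operatorname{Var}O\le1$, Eq. (7) gives

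$$F_T\ge\beta^4(z_1')^2\ge\frac{\beta^6e^\beta}{256}\ge e^\beta.$$

Restoring the energy unit $\Delta$ yields Eq. (5).
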